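\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bG}{\mathbf{G}}

\title{Sharp thresholds for spanning triangulations in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vakhrushev and Zhukovskii recently found the order of magnitude of the threshold for a spanning triangulation of a $k$-gon in $G(n,p)$ and asked for its asymptotics. We answer this question for all but $o(n)$ values of $k$. Unless $k/n$ comes within $O(1/\log n)$ of a fixed rational number, the threshold is sharp and is given by the first moment of the number of \emph{balanced} triangulations. We also prove that this formula is false for $k=3$ and $k=n$. In particular, the 1991 lower bound of Bollob\'as and Frieze is not asymptotically tight.
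\end{abstract}

\section{Introduction}

For an increasing graph property, the \emph{threshold} $p_c$ is the value of $p$ at which the binomial random graph $G(n,p)$ has the property with probability $1/2$. It is \emph{sharp} if, for every fixed $\eps>0$, the property holds whp\footnote{With probability tending to $1$ as $n\to\infty$.} at $(1+\eps)p_c$ and fails whp at $(1-\eps)p_c$. The theorems of Frankston, Kahn, Narayanan and Park~\cite{FKNP} and of Park and Pham~\cite{PP} locate thresholds within a logarithmic factor, and for many spanning graphs this factor can be removed~\cite{EP,KNP,Riordan,Spiro}. The leading constant is known much less often. When a property is generated by exponentially many non-isomorphic graphs, finding the constant requires deciding which of these graphs the random graph can actually use.

We study this problem for triangulations. Let $\cT_{n,k}$ be the set of graphs on $[n]$ that can be drawn as a triangulated $k$-gon, and let $p_c(\cT_{n,k})$ be the threshold for containing one of them. Such an \emph{$(n,k)$-triangulation} has $s:=n-k$ internal vertices and $m:=3n-3-k$ edges. Put
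\[
\alpha:=k/n,\qquad q:=3-\alpha .
\]

\begin{theorem}[Vakhrushev, Zhukovskii~\cite{VZ}]\label{th:VZ}
Uniformly over $3\le k\le n$, $p_c(\cT_{n,k})=\Theta(n^{-1/q})$.
\end{theorem}

The asymptotics of $p_c(\cT_{n,k})$ is the first open question in~\cite{VZ}. To state our answer, call $T\in\cT_{n,k}$ \emph{balanced} if $\frac{e(J)}{v(J)-1}\le\frac{m}{n-1}$ for every subgraph $J\subseteq T$ with an edge. Let $\cB_{n,k}$ be the set of balanced members of $\cT_{n,k}$.

\begin{defin}
A sequence $k=k(n)$ is \emph{non-resonant} if $|k/n-x|\log n\to\infty$ for every fixed rational $x$.
\end{defin}

This holds whenever $k/n$ has an irrational limit. It also holds if $k/n$ is at distance at least $(\log n)^{-1/2}$ from all fractions with denominator at most $\log\log n$, a condition that excludes only $o(n)$ values of $k$. Our main result is the following.

\begin{theorem}\label{th:main}
If $k$ is non-resonant, then the threshold for containing an $(n,k)$-triangulation is sharp, and
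\begin{equation}\label{eq:main}
p_c(\cT_{n,k})=(1+o(1))\,|\cB_{n,k}|^{-1/m}.
\end{equation}
If, in addition, $\alpha$ tends to a limit $\alpha_0$ (from one side, when $\alpha_0$ is rational), then
\[
p_c(\cT_{n,k})=(1+o(1))\left(\frac{\eu}{\gamma n}\right)^{\frac1{3-\alpha}},
\]
where the constant $\gamma$ depends only on $\alpha_0$ and, for rational $\alpha_0$, on the side. We have $\gamma=256/27$ when $n/\log n\ll k\ll n$, and $\gamma=2$ when $n/\log n\ll n-k\ll n$.
\end{theorem}

A simpler candidate for the threshold comes from the union bound over all triangulations. Brown~\cite{Brown} showed that the number of unlabelled plane $(n,k)$-triangulations with a distinguished boundary edge is
\begin{equation}\label{eq:brown}
Z(n,k)=\frac{2\,(2k-3)!\,(4s+2k-5)!}{(k-1)!\,(k-3)!\,s!\,(3s+2k-3)!}.
\end{equation}
Hence $p_c(\cT_{n,k})\ge(1-o(1))p_1$, where $p_1:=(n!\,Z(n,k))^{-1/m}$. Our second result decides, over the whole range of $k$, when this bound is tight.

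\begin{theorem}\label{th:union}
For every $C>0$ there is $c>0$ such that, if $k\le Cn/\log n$ or $k\ge n/C$, then whp $G(n,(1+c)p_1)$ contains no $(n,k)$-triangulation. Consequently, $p_c(\cT_{n,k})=(1+o(1))p_1$ if and only if $n/\log n\ll k\ll n$.
\end{theorem}

For $k=3$ and $k=n$ every triangulation is balanced, and the right-hand side of~\eqref{eq:main} equals $(1+o(1))p_1$. Thus the non-resonance assumption cannot be dropped from Theorem~\ref{th:main}. We do not determine the constant for resonant $k$.

\paragraph{Related work.}
Bollob\'as and Frieze~\cite{BF} initiated the study of the cases $k=3$ and $k=n$. Their lower bound $(27\eu/(256n))^{1/3}$ for $k=3$ is asymptotic to $p_1$, so Theorem~\ref{th:union} improves it by a constant factor. Riordan's theorem~\cite{Riordan} gives the order of magnitude for $k=3$. For $k=n$, the order follows from the result of Kahn, Narayanan and Park~\cite{KNP} on the square of a Hamilton cycle.

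Zhukovskii~\cite{Zh} proved that the first moment gives the asymptotics of the threshold for a wide class of regular graphs, including the square of a Hamilton cycle and the triangular lattice. These results concern one isomorphism class at a time. Luria and Tessler~\cite{LT} showed that the union bound over all triangulations is tight for spanning spheres in random $2$-complexes, where triangles are sampled instead of edges. By Theorem~\ref{th:union}, graphs behave differently. A density condition close to balancedness is used in~\cite{VZ} to embed one particular triangulation.

\paragraph{Proof outline.}
The constant $\gamma$ is the growth rate of a class of small rooted triangulations that we call \emph{tiles}. For the lower bound, we observe that every triangulation in $G(n,p)$ is almost balanced. We then turn an almost balanced triangulation into tiles by changing a small fraction of its faces. The arithmetic of $\alpha$ enters at this step.

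For the upper bound, we cover most vertices by tiles chosen in a random greedy way, and attach them to a thin \emph{backbone}. The remaining vertices are covered using Theorem~\ref{th:VZ}. As in~\cite{KMP,PSSS}, a randomised embedding provides a spread measure. This allows us to find the backbone by the following theorem, which is also used in~\cite{VZ}. The constant factor that it loses is paid only on the few backbone edges.

\begin{theorem}[Spiro~\cite{Spiro}]\label{th:spiro}
There is an absolute constant $K_0$ with the following property. Let $\ell_1>\dots>\ell_{y+1}=1$ be integers, let $0<\kappa\le1$, and let $\mathcal F$ be a non-empty $\ell_1$-uniform hypergraph on $V$, possibly with repeated edges. Suppose that, for every $i\le y$, every subset $A$ of an edge with $\ell_i\ge|A|\ge\ell_{i+1}$, and every $j\ge\ell_{i+1}$, at most $\kappa^j|\mathcal F|$ edges meet $A$ in $j$ or more elements. Then, for $K\ge K_0$, a uniformly random subset of $V$ of size $Ky\kappa|V|$ contains an edge of $\mathcal F$ with probability at least $1-K_0/(Ky)$.
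\end{theorem}

For Theorem~\ref{th:union}, we show that one triangulation typically forces exponentially many others. This way of improving a union bound is familiar from random satisfiability~\cite{KMPS}.

\paragraph{Organisation.}
Tiles and the constant $\gamma$ are introduced in Section~\ref{sc:prelim}. Sections~\ref{sc:lower} and~\ref{sc:upper} show that $(\eu/(\gamma n))^{1/q}$ is a sharp threshold. Section~\ref{sc:balanced} counts balanced triangulations and completes the proof of Theorem~\ref{th:main}. Theorem~\ref{th:union} is proved in Section~\ref{sc:union}, and Section~\ref{sc:further} lists open problems.

\paragraph{Notation.}
Subgraphs have no isolated vertices. We write $v(J)$, $e(J)$, $c(J)$ for the numbers of vertices, edges and components of $J$, and put $r(J):=v(J)-c(J)$. A \emph{triangulation} $T$ is a simple plane graph whose outer face is bounded by a cycle $\partial T$ and whose other faces are triangles. Only these triangles are called faces of $T$, and $f(T)$ is their number. We call $T$ \emph{rooted} if an edge of $\partial T$ is distinguished.

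\section{Preliminaries}\label{sc:prelim}

We use three standard facts.
\begin{itemize}
\item There are $\eu^{O(j)}$ rooted connected plane graphs with $j$ edges~\cite{Tutte}.
\item A graph with at most $n$ vertices and maximum degree $\Delta$ has at most $\binom nc(2\eu\Delta)^j$ subgraphs with $j$ edges and $c$ components; see~\cite{KNP}.
\item (Janson's inequality~\cite[Theorem 2.18]{JLR}.) Sample the elements of a finite set independently, and let $Y$ count the members of a given set family that are fully sampled. Then $\mathbb P(Y=0)\le\exp(-(\mathbb EY)^2/\bar\Delta)$. Here $\bar\Delta$ is the expected number of ordered pairs of intersecting, possibly equal, fully sampled members.
\end{itemize}

Set
\[
\mu:=\frac q{q-1}\in\left(\tfrac32,2\right),\qquad\nu:=2-\mu,\qquad\rho:=2\mu-3 .
\]
The definitions and the first two lemmas below apply to any real $\mu\in(3/2,2)$. For other values $\mu_0,\mu'$ we write $\nu_0,\rho_0,\nu',\rho'$ accordingly. By passing to subsequences, it suffices to prove Theorem~\ref{th:main} in the following regimes:
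\begin{itemize}
\item[(A)] $\alpha\to0$, so that $\rho\to0$ and $\rho\log n\to\infty$;
\item[(B)] $\alpha\to1$, so that $\nu\to0$ and $\nu\log n\to\infty$;
\item[(I)] $\mu\to\mu_0$, where $\mu_0$ is irrational;
\item[(R$\pm$)] $\mu\to\mu_0\in(3/2,2)$, where $\mu_0$ is a reduced fraction with denominator $b$, and $\pm(\mu-\mu_0)\log n\to\infty$.
\end{itemize}

\paragraph{Slack and weightings.}
The \emph{slack} of a graph $J$ is
\[
\sigma(J):=\mu r(J)-(\mu-1)e(J)=e(J)-\mu\,(e(J)-r(J)).
\]
It is additive over components and over blocks. For $p=(\lambda/n)^{1/q}$ we have
\begin{equation}\label{eq:slack}
n^{r(J)}p^{e(J)}=\lambda^{e(J)/q}\,n^{\sigma(J)/\mu}.
\end{equation}
An edge has slack $1$, and a connected graph with $v\ge3$ vertices has
\begin{equation}\label{eq:planar}
\sigma(J)=1+\nu-\rho(v-3)+(\mu-1)(3v-6-e(J)).
\end{equation}

In a \emph{$\mu$-weighting} of a triangulation, every edge gives non-negative \emph{shares} to the faces containing it, and every face receives $\mu$ in total. The total given by an edge is its \emph{supply}. Supplies equal $1$ unless stated otherwise.

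\begin{lemma}\label{lm:hall}
Let $d_e\in[0,1]$ for $e\in E(T)$. A triangulation $T$ has a $\mu$-weighting with supplies $1-d_e$ if and only if $\sigma(J)\ge\sum_{e\in J}d_e$ for all $J\subseteq T$, with equality for $J=T$. In particular, a triangulated triangle with $j$ internal vertices has a $\mu$-weighting for any three boundary supplies in $[0,1]$ that add up to $\mu+\rho j$.
\end{lemma}

\begin{proof}
Suppose that a weighting exists. If a bounded face of $J$ contains $a$ faces of $T$, then at most $\frac32(a-1)\le\mu(a-1)$ edges lie strictly inside it. So these $a$ faces receive at least $\mu$ from the edges of $J$. As $J$ has $e(J)-r(J)$ bounded faces, the inequality follows, and it is an equality for $J=T$.

Conversely, the edges of a set $A$ of faces form a graph $J$ with $e(J)-r(J)\ge|A|$. So they supply at least $\mu|A|$, and the max-flow min-cut theorem gives a weighting. In the last statement $\sum d_e=\sigma(T)$, and by~\eqref{eq:planar} every connected subgraph other than an edge has slack at least $\sigma(T)$.
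\end{proof}

\paragraph{Tiles and strips.}
A \emph{$\mu$-tile} is a rooted triangulation $H$ that has a $\mu$-weighting in which the root has some supply $u\in[0,1]$. We call $u$ the \emph{output} of $H$. Note that $u=1-\sigma(H)\equiv\mu f(H)\pmod1$.

Suppose that the root of a weighted triangulation has supply $t$. Glue a triangle onto the root and let the old root give it $1-t$. Make one new edge the root, and call the other a \emph{side edge}. If the side edge gives $y$ to the triangle, then the new root has to supply
\begin{equation}\label{eq:step}
t+1-y-\nu .
\end{equation}
A side edge may be \emph{free}, with $y=1$. It may also \emph{carry} a tile of output $u$, glued to it along the root of the tile; then $y=1-u$. Repeating this step produces a \emph{strip}. Its side edges form two disjoint induced paths, left and right, and at each step we may choose the side.

\begin{lemma}\label{lm:tiles}
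If $f\ge3/\rho$ is an integer, $u\in[0,1]$, and $u\equiv\mu f\pmod 1$, then there is a $\mu$-tile with $f$ faces and output $u$.
\end{lemma}

\begin{proof}
The numbers $\ell:=\rho f+2-2u\ge3$ and $j:=(f+2-\ell)/2$ are integers, and $u=\rho j-\nu(\ell-2)$. We show by induction on $\ell\ge3$ that, whenever this expression lies in $[0,1]$, some triangulated $\ell$-gon with $j$ internal vertices is a tile.

For $\ell=3$, use Lemma~\ref{lm:hall}. For $\ell=4$, join two non-adjacent vertices to all vertices of a path on $j+2$ vertices. Every triangle of the resulting graph $H$ is a face, so no subgraph on four or more vertices is maximal planar. By~\eqref{eq:planar}, all non-empty subgraphs have slack at least $\sigma(H)$, and Lemma~\ref{lm:hall} applies.

Let $\ell\ge5$. If $u+\nu\le1$, add a triangle with a free side edge to a tile with parameters $(\ell-1,j)$. Otherwise choose $j_1$ with $u_1:=\rho j_1-\nu\in[\nu,1]$, which is possible since $\rho<1-\nu$. Then $u+\nu-u_1\in[0,1]$, so there is a tile with parameters $(\ell-2,j-j_1)$. Add to it a triangle whose side edge carries a tile with parameters $(3,j_1)$.
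\end{proof}

For a fixed $H$, the values $\mu'$ for which $H$ is a $\mu'$-tile form an interval with rational endpoints, since they are described by a rational linear system. In regime (I), call $H$ \emph{good} if it is a $\mu_0$-tile. In regime (R$\pm$), call $H$ \emph{good} if it is a $(\mu_0\pm\theta)$-tile for all small $\theta\ge0$. In either case,
\begin{equation}\label{eq:robust}
\text{a fixed good tile is a $\mu'$-tile for all $|\mu'-\mu|\le\theta_n$, for some $\theta_n\gg1/\log n$.}
\end{equation}
Outputs of good tiles refer to $\mu_0$. Put
\[
\Lambda:=\left[\tfrac{\nu_0}4,1-\tfrac{\nu_0}4\right]\ \text{in (I)},\qquad
\Lambda:=\left\{0,\tfrac1b,\dots,\tfrac{b-1}b\right\}\ \text{in (R$+$)},\qquad
\Lambda:=\left\{\tfrac1b,\tfrac2b,\dots,1\right\}\ \text{in (R$-$)}.
\]
By Lemma~\ref{lm:tiles}, the outputs of good tiles are dense in $[0,1]$ in regime (I). In regime (R$\pm$) they form exactly the set $\Lambda$; to see this, apply the lemma with fixed $f$ to $\mu_0\pm\theta$ and let $\theta\to0$.

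\begin{lemma}\label{lm:strip}
In regimes {\rm(I)} and {\rm(R$\pm$)}, let $w\ge0$ and $y_1,\dots,y_w\in[0,1]$, where in {\rm(R$\pm$)} all $y_i$ are multiples of $1/b$. There is a $\mu_0$-weighted strip with $O(w+1)$ faces, tiles included, such that:
\begin{itemize}
\item it starts from a good tile, and its right side edges are free or carry good tiles;
\item its left side consists of $w$ edges, which give it $y_1,\dots,y_w$;
\item all successive root supplies lie in $\Lambda$.
\end{itemize}
In {\rm(R$\pm$)} the last root supply may be any prescribed element of $\Lambda$.
\end{lemma}

\begin{proof}
Right side edges allow us to \emph{steer} the root supply $t$. In (I), two fixed tiles with outputs slightly above and below $\nu_0$ move $t$ up and down by less than $\nu_0/4$. In (R$\pm$), the outputs $\nu_0\pm1/b$ move $t$ by $\pm1/b$, where output $0$ is realised by a free edge.

The $i$th left edge changes $t$ by $d=1-y_i-\nu_0$, and $|d|\le1-\nu_0$. Before adding it, steer so that $t,t+d\in\Lambda$. In (I) any $t$ within $\nu_0/4$ of $(1-d)/2$ works. In (R$\pm$) a suitable $t$ exists because $|d|\le1-1/b$. Finally, steer to the prescribed value, if there is one.
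\end{proof}

\paragraph{The constant $\gamma$.}
Set $\gamma:=256/27$ in (A) and $\gamma:=2$ in (B). In the other regimes, let $a_L$ be the number of graphs on $[L]$ that can be drawn as a good tile with root $\{1,2\}$, and set
\[
\gamma:=\limsup_{L\to\infty}\,(a_L/L!)^{1/L}.
\]
One graph may have many drawings. Call a vertex of $\partial T$ \emph{flippable} if its degree is at least $3$ and its two neighbours along $\partial T$ are adjacent. Let $\pi(T)$ be the number of flippable vertices. The next claim is proved in Appendix~\ref{app}. Together with Lemma~\ref{lm:tiles} it gives $\gamma\ge1/2$, and $\gamma$ is finite by planarity.

\begin{claim}\label{cl:drawings}
The graph of a labelled triangulation $T$ has between $2^{\pi(T)}$ and $v(T)^{O(1)}2^{\pi(T)}$ drawings as a rooted triangulation.
\end{claim}

\section{Lower bound}\label{sc:lower}

Given a constant $C$, call $T\in\cT_{n,k}$ \emph{almost balanced} if $\sigma(J)\ge-Cn/\log n$ for all $J\subseteq T$.

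\begin{lemma}\label{lm:count}
For every $C$, at most $n!\,(\gamma+o(1))^n$ members of $\cT_{n,k}$ are almost balanced.
\end{lemma}

Let $p=(\lambda/n)^{1/q}$ with fixed $0<\lambda<\eu/\gamma$. There are at most $\eu^{O(n)}n^r$ planar graphs $J\subseteq K_n$ with $r(J)=r$: choose the least vertex of each component, the unlabelled components with one marked vertex each, and the other $r$ labels. By~\eqref{eq:slack}, if $C$ is large, then whp $G(n,p)$ has no planar subgraph with slack below $-Cn/\log n$. Since $m=qn-3$, Lemma~\ref{lm:count} bounds the expected number of almost balanced triangulations by $(\lambda\gamma/\eu+o(1))^n=o(1)$. This gives the lower bound. The rest of the section proves Lemma~\ref{lm:count}.

\subsection{Regimes (A) and (B)}

In (A), formula~\eqref{eq:brown} gives $Z(n,k)=(256/27+o(1))^n$, which suffices.

In (B), deleting a vertex of degree $2$ reduces the slack by $\nu$, and $\sigma(T)=O(1)$. So an almost balanced $T$ has $O(n/(\nu\log n))=o(n)$ such vertices. Cut $T$ open along a forest of $s=o(n)$ edges that joins all internal vertices to $\partial T$. We obtain a triangulated polygon with no internal vertices, whose dual tree has $(1+o(1))n$ nodes and $o(n)$ leaves.

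Encode this tree in preorder, recording whether each node has no child, only a left child, only a right child, or two children. The first and last symbols occur $o(n)$ times, so there are $(2+o(1))^n$ possible codes. The positions of the $2s$ cut sides and their non-crossing pairing recover $T$, and they can be chosen in $\eu^{o(n)}$ ways.

\subsection{Cutting a triangulation}

From now on we are in regime (I) or (R$\pm$), and $T$ is a rooted drawing of an almost balanced graph. Fix a small $\eps>0$. Constants in $O(\cdot)$ depend only on $\mu_0$.

For a set $A$ of faces, let $e(A)$ be the number of edges lying in a face of $A$, and let $\partial A$ be the set of edges lying in exactly one. Then
\begin{equation}\label{eq:iso}
e(A)\ge\mu|A|-Cn/\log n,\qquad\text{and hence}\qquad\rho_0|A|\le|\partial A|+o(n),
\end{equation}
because $2e(A)=3|A|+|\partial A|$.

In a \emph{distribution}, each edge splits one unit among its faces. The \emph{error} of a face is the amount it receives minus $\mu_0$, and the face is \emph{defective} if its error is non-zero. By~\eqref{eq:iso}, the relation $m=\mu f(T)+O(1)$, and the max-flow min-cut theorem, some distribution has total absolute error $o(n)$.

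\begin{claim}\label{cl:cut}
There are $M=M(\eps)$ and a set $S$ of at most $\eps n$ non-boundary edges such that the plane graph $S\cup\partial T$ is connected and each of its bounded faces contains at most $M$ faces of $T$.
\end{claim}

\begin{proof}
For $j\ge1$, let $A_j$ consist of the faces all of whose vertices are at distance at least $j$ from $\partial T$. Both ends of an edge in $\partial A_j$ are at distance exactly $j$. Thus $|\partial A_j|\le3n/R$ for some $j\le R$. By~\eqref{eq:iso}, for a large constant $R$, at most $\eps n/2$ vertices are at distance more than $R$ from $\partial T$.

By the theorem of Lipton and Tarjan~\cite{LiT}, an $N$-vertex planar graph can be split into components of size at most $M$ by deleting $O(N/\sqrt M)$ vertices. Apply it to the inner dual of $T$, whose degrees are at most $3$. For large $M$, we get at most $\eps n/(2R+2)$ edges that separate the faces into groups of size at most $M$. Join these edges to $\partial T$ along a fixed breadth-first forest grown from $\partial T$. In total, at most $\eps n$ edges are used.
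\end{proof}

Cutting along $S$ splits $T$ into \emph{pieces}, one for each bounded face of $S\cup\partial T$. We unfold the boundary walk of each piece into a cycle, so that the piece is itself a triangulation.

A \emph{seam} is a class of edges of $S$ under the equivalence generated by sharing an internal vertex of $T$. The copies of the vertices of $\partial T$ divide the boundary of a piece into edges of $\partial T$ and \emph{ports}. Each port runs along one seam. If a piece has an edge of $\partial T$, then its ports are paths with distinct ends. By~\eqref{eq:iso}, the pieces without an edge of $\partial T$ have $O(\eps n)$ faces in total.

Join each piece to a seam once for every port along that seam. \emph{The resulting graph is a tree.} Indeed, it is connected. If a piece has several ports, then a curve drawn inside it alongside one of them has both ends on $\partial T$, so it separates the disc. Thus every port is a bridge.

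We will glue strips to ports, always in a tree-like pattern. The sides of a strip are induced paths, so the result is again a triangulation. Every port edge keeps the share $x$ that it gave to its face in the piece, and gives $y=1-x$ to the strip.

\subsection{Regime (I)}

Among the distributions of least total absolute error, choose one that minimises the number of defective faces plus the number of edges with two positive shares. No two defective faces are joined by a dual path of such edges. Otherwise we could move weight along the path, keeping the total absolute error unchanged, until an error or a share vanishes.

Each dual component $A$ formed by such edges receives an integer amount. So its error has absolute value at least $\|\mu_0|A|\|$, where $\|\cdot\|$ is the distance to the nearest integer. As $\mu_0$ is irrational, there are $o(n)$ components of any fixed size. Hence there are $o(n)$ components, and $o(n)$ defective faces.

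Let $K:=\lceil M/\eps\rceil$. Fix $0<\theta\le\nu_0/4$ with $3K\theta<\min_{1\le j\le K}\|\mu_0j\|$. Call an edge \emph{loose} if it has two shares, both at least $\theta$. A dual component formed by loose edges with at most $K$ faces receives an amount within $3K\theta$ of an integer, so it contains a defective face. Therefore at most $2n/K+o(n)$ \emph{extra} edges, together with the loose ones, connect all faces. \emph{Mark} every piece that contains a defective face or a face on an extra edge.

\paragraph{Discarding pieces.}
First discard the marked pieces. A \emph{cluster} is a component of the subforest formed by the discarded pieces and all seams adjacent to them. For a cluster $Q$, let $f(Q)$ be its number of faces and $w(Q)$ the number of edges in its seams. Let $C_1=C_1(\mu_0)$ be large. While some cluster has $f(Q)<C_1w(Q)$, discard a piece adjacent to it. This may merge clusters, but it preserves the inequality
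\[
f(Q)\le C_1w(Q)+M\cdot\#\{\text{marked pieces in }Q\}.
\]
So the process stops with $O(\eps n)$ discarded faces.

Now remove from $S$ all seams that are in no cluster, and redefine the pieces accordingly. Then discard all pieces without an edge of $\partial T$. This adds no new seam to the clusters, so every cluster still satisfies $f(Q)\ge C_1w(Q)$.

\paragraph{Construction of a tile.}
Replace each cluster $Q$ by a strip from Lemma~\ref{lm:strip} whose left side is the concatenation of the ports of the remaining pieces along the seams of $Q$. The loose edges now connect all remaining faces of $T$ and all triangles of the strips. Declare the last root of one strip to be the root of the whole triangulation. Every other strip ends with some supply $t\in\Lambda$, and we close it by gluing a tile, its \emph{cap}, to its last root.

Suppose that $Q$ has no defective face. The two copies of a seam edge lying between two remaining faces give the strip $1$ in total. Every other port edge gives the strip what it gave to a discarded face. Hence $\sum y\equiv\mu_0f(Q)\pmod1$. If the strip has $f'=O(w(Q))$ faces, then $\mu_0f'\equiv t+\sum y$, and so
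\[
1-t\equiv\mu_0(f(Q)-f')\pmod1 .
\]
Since $C_1$ is large, Lemma~\ref{lm:tiles} gives a cap with $f(Q)-f'$ faces and output exactly $1-t$.

There remain $o(n)$ clusters with defective faces. Take a dual spanning tree of loose edges on the remaining faces and the strip triangles, rooted at the face on the root edge. Order these clusters by the depth-first order of the last triangles of their strips. Choose caps with outputs $1-t+\xi_Q$ so that all partial sums of the $\xi_Q$ lie in $[0,\theta]$. Since outputs are dense, a finite list of caps, depending only on $\theta$, suffices.

Reduce by $\xi_Q$ the share that the last triangle of the strip gets from the capped edge, and send $\xi_Q$ to this triangle from the root edge along the tree. Each share changes by a sum of consecutive $\xi_Q$, hence by at most $\theta$, and so stays in $[0,1]$. We have obtained one good tile, made of the remaining pieces and $O(\eps n)$ new faces.

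\subsection{Regime (R$\pm$)}

By integrality of flows, we may take all shares to be multiples of $1/b$. Then $o(n)$ faces are defective. Draw an arc from a face to an adjacent face if the share of the first face in their common edge lies in $\Lambda$. A \emph{sink} of a digraph is a strong component with no outgoing arc.

Let $A$ be the union of the sinks that have no defective face. In (R$+$), every edge of a face of $A$ gives its whole unit to $A$, so $e(A)=\mu_0|A|$. In (R$-$), the edges between $A$ and its complement $\bar A$ give nothing to $A$, so $e(\bar A)=m-\mu_0|A|$. In both cases~\eqref{eq:iso} yields $|\mu-\mu_0|\,|A|\le Cn/\log n+O(1)$. Thus $|A|=o(n)$, and there are $o(n)$ sinks.

Add a node for each seam, and replace the arcs across $S$ as follows. If a port edge gives $x$ to its face, draw an arc from the face to the seam when $x\in\Lambda$, and from the seam to the face when $1-x\in\Lambda$. Every old arc becomes a directed path and every seam has an outgoing arc, so the number of sinks does not increase.

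For a piece $P$, let $\Gamma_P$ be the digraph induced on its faces and its adjacent seams. The whole digraph arises from the $\Gamma_P$ by repeatedly gluing two digraphs at one node. Such a gluing loses at most one sink: sinks avoiding the node survive, and two sinks containing it merge into one. So all but $o(n)$ of the $\Gamma_P$ have a unique sink. A sink of $\Gamma_P$ that contains no seam is a sink of the whole digraph. Therefore, for all but $o(n)$ pieces $P$, some seam $\Sigma_P$ can be reached from every node of $\Gamma_P$. Discard the other pieces, and also those without an edge of $\partial T$.

\paragraph{Construction of tiles.}
For each remaining piece $P$, fix a spanning tree of $\Gamma_P$ directed towards $\Sigma_P$. Attach a strip from Lemma~\ref{lm:strip} to the port along $\Sigma_P$, and let its last root be the root.

On every other port, the tree selects an edge giving some $y\in\Lambda$ to the seam. Glue a triangle to this edge. Cover the two remaining parts of the port by two strips, one of them reflected, that end at the other two sides of the triangle with root supplies $y$ and $\nu_0$. The triangle then receives $y+(1-y)+(1-\nu_0)=\mu_0$.

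Every face of $P$ and every added triangle now has a directed path to the root edge, whose supply lies in $\Lambda$. Shares in $\Lambda$ can be slightly increased in (R$+$) and slightly decreased in (R$-$), and the tiles used in the strips are good. Adjusting the shares along these paths gives a $(\mu_0\pm\theta)$-weighting for every small $\theta$. So each remaining piece extends to a good tile, and $O(\eps n)$ new faces are used in total.

\subsection{Completing the proof of Lemma~\ref{lm:count}}

In both regimes we have built good tiles $H_1,\dots,H_z$, with $z\le\eps n+1$, by cutting at most $\eps n$ edges and by discarding and adding $O(\eps n)$ faces. Hence $\sum v(H_i)=(1+O(\eps))n$. A flippable vertex of $H_i$ that lies on no new face is flippable in $T$, so $\sum\pi(H_i)\le\pi(T)+O(\eps n)$.

The triangulation $T$ is determined by the tiles together with:
\begin{enumerate}
\item the rooted plane graph $S\cup\partial T$;
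\item the set of its discarded faces, with their triangulations;
\item the cluster or the ports at which roots were placed;
\item the set of port edges in the tiles.
\end{enumerate}
Indeed, we may order the tiles, and the ports along each strip, by a rule that depends only on the first three items. The fourth item splits each tile into pieces and strips. Starting from the root, these are then matched with the faces of $S\cup\partial T$ one at a time.

The graph $S\cup\partial T$ is specified by at most $2\eps n$ positions on $\partial T$ and a plane map with $O(\eps n)$ edges. So the four items, and the sizes of the tiles, can be chosen in $\eu^{O(\eps\log(1/\eps))n}$ ways.

Fix $\gamma'>\gamma$. By Claim~\ref{cl:drawings}, the sum of $2^{-\pi(H)}$ over unlabelled good tiles with $L$ vertices is at most $C_2\gamma'^L$, where $C_2$ does not depend on $L$ or $\eps$. By the same claim, the number of almost balanced graphs is at most
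\[
n!\sum_T2^{-\pi(T)}\le n!\,\eu^{O(\eps\log(1/\eps))n}\,C_2^{\eps n+1}\,\gamma'^{(1+O(\eps))n},
\]
where $T$ ranges over their unlabelled rooted drawings. Let $\eps\to0$ and then $\gamma'\to\gamma$. \qed

\section{Upper bound}\label{sc:upper}

Let $p=(\lambda/n)^{1/q}$ with fixed $\lambda>\eu/\gamma$, and fix $\eps>0$. Let $\bG_1\sim G(n,p)$ and $\bG_2,\bG_3,\bG_4\sim G(n,\eps p)$ be independent. We show that their union contains an $(n,k)$-triangulation with probability at least $1-2\eps-o(1)$. Since $\lambda$ and $\eps$ are arbitrary, this proves the upper bound.

Choose $g<g_1<\gamma$ with $\chi:=\log(\lambda g/\eu)>0$. Then choose a small $\delta>0$, and then a much smaller $\eta>0$.

\subsection{Finding tiles}

\paragraph{Construction of the family $\cH$.}
We construct a family $\cH$ of graphs on $[L]$, where $L=o(\log n)$, that is closed under permutations fixing $1$ and $2$. Its members have bounded degree and are $\mu$-tiles with root $\{1,2\}$. They all have the same number $e_0$ of edges and the same output $u$, and
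\begin{equation}\label{eq:family}
|\cH|\ge L!\,g_1^L,\qquad\nu+2\eta\le u\le1-2\eta .
\end{equation}

In (I) and (R$\pm$), take the good tiles of a large constant order that nearly attains the upper limit defining $\gamma$. They have at most three different numbers of edges; keep the most common one. By steering as in Lemma~\ref{lm:strip}, add $O(1)$ faces to bring the output into $[1/2,3/4]$ in (I), and to $1-1/b$ in (R$\pm$). Here $L$ is a constant that may be taken arbitrarily large.

In (A), let $L\sim(3/2-3\eta)/\rho$. By Lemma~\ref{lm:hall}, every triangulated triangle on $L$ vertices is a tile, with $u\to1-3\eta$. Start from the cube of a path. Insert an arbitrary triangulation with $j_0$ internal vertices into each face but one, and use the last face to adjust the order by at most $2j_0$. This gives $Z(j_0+3,3)^{(1+o(1))L/(j_0+1/2)}$ rooted triangulations of bounded degree. For a large constant $j_0$, \eqref{eq:family} follows from~\eqref{eq:brown} and Claim~\ref{cl:drawings}.

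In (B), let $L\sim(1-3\eta)/\nu$. Start from $K_4$, a tile of output $1-3\nu$, and add $L-4$ triangles with free side edges, so that $u\to3\eta$. Allow all sequences of sides with no $j_0$ consecutive equal terms. Their growth rate tends to $2$ as $j_0\to\infty$. The graph determines the sequence up to $O(1)$ choices and has $O(1)$ automorphisms, so~\eqref{eq:family} holds for large $j_0$.

A \emph{copy} is the image of a member of $\cH$ under an injection into $[n]$, together with its \emph{root pair}, the image of $(1,2)$.

\begin{lemma}\label{lm:roots}
Whp, for every $U\subseteq[n]$ with $|U|\ge\delta n$, the copies in $\bG_1[U]$ have at least $(g|U|)^Lp^{e_0}$ distinct root pairs.
\end{lemma}

\begin{proof}
Fix $U$. The expected number $E$ of copies in $\bG_1[U]$ is at least $(g_1|U|)^Lp^{e_0}$, which is $n^{1+\Omega(1)}$ by~\eqref{eq:slack} and~\eqref{eq:family}. With $H$ and $H'$ ranging over the copies on $U$, put
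\[
D:=\max_H\sum_{\substack{H'\text{ has the same}\\\text{root pair as }H}}p^{e(H'\setminus H)},\qquad
\Phi:=\frac1E\max_H\sum_{\substack{H'\text{ shares an}\\\text{edge with }H}}p^{e(H'\setminus H)} .
\]
We show below that $12D\le(g_1/g)^L$ and $\Phi=o(1/n)$.

Given these bounds, declare each ordered pair \emph{open} independently with probability $\tau:=6nD/E=o(1)$. For the copies in $\bG_1[U]$ with an open root pair, $\bar\Delta\le\tau ED+\tau^2E^2\Phi$. By Janson's inequality, there is no such copy with probability at most $\eu^{-3n}$. On the other hand, any set of at most $E/(12D)$ pairs has no open pair with probability at least $\eu^{-n}$. So $U$ violates the lemma with probability at most $\eu^{-2n}$, and a union bound completes the proof.

To bound $D$ and $\Phi$, group the terms by $J=H\cap H'$. Let $\iota(J)$ be the largest number of embeddings of $J$ into a member of $\cH$. Degrees are bounded, so $\iota(J)\le L^{c(J)}\eu^{O(v(J))}$. A uniformly random copy contains $J$ with probability at most $\iota(J)(2/(\delta n))^{v(J)}$, and at most $\eu^{O(L)}\iota(J)n^{L-v(J)}$ copies contain $J$. By~\eqref{eq:slack}, the contributions of $J$ to $\Phi$ and to $D$ are at most
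\[
\iota(J)\,\eu^{O(v(J))}\,n^{-c(J)-\sigma(J)/\mu}
\qquad\text{and}\qquad
\iota(J)\,\eu^{O(L)}\,n^{1-c(J)-(\sigma(J)-\sigma(H))/\mu},
\]
respectively. Only those $J$ that contain the root contribute to $D$, and $J=H$ contributes $1$.

\emph{Regimes {\rm(I)} and {\rm(R$\pm$)}.} Use~\eqref{eq:robust} and Lemma~\ref{lm:hall}. The parameter $\mu+\theta_n$ gives $\sigma(J)\ge\theta_n$ for all non-empty $J$. The parameter $\mu-\theta_n$ gives $\sigma(J)-\sigma(H)\ge\theta_n$ for all $J\ne H$ containing the root, since such $J$ have fewer bounded faces than $H$. As $L$ is a large constant, $\Phi=o(1/n)$ and $D=1+o(1)$, as required.

In the other two regimes $L\to\infty$ and $\eu^{O(L)}=n^{o(1)}$. So the subgraphs with $\sigma(J)\ge\eta$ contribute $o(1/n)$ to $\Phi$ in total, and those with $\sigma(J)\ge\sigma(H)+\eta$ contribute $o(1)$ to $D$.

\emph{Regime {\rm(A)}.} By~\eqref{eq:planar}, every non-empty $J$ has $\sigma(J)\ge\sigma(H)\ge2\eta$. Moreover, $\sigma(J)\ge\sigma(H)+\eta$ unless $J$ is maximal planar with at least three vertices. There are at most $\binom Lj$ such $J$ with $L-j$ vertices. A copy containing $J$ is obtained by inserting triangulations into its faces, in at most $\binom{3L}j(Cn)^j$ ways, where $C$ is an absolute constant. Since $np^3\to0$,
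\[
D\le o(1)+\sum_j\binom Lj\binom{3L}j(Cnp^3)^j\le o(1)+\left(1+\sqrt{Cnp^3}\right)^{4L}=\eu^{o(L)}.
\]

\emph{Regime {\rm(B)}.} Order the vertices of $H$ as they were added. Each vertex after the $K_4$ has two earlier neighbours, one of which is its predecessor. Hence $e(J)\le2r(J)-1$, and so $\sigma(J)\ge1-\nu\ge\sigma(H)+\eta$, unless $J$ is induced by the first $j\ge4$ vertices. Such a $J$ contains the root only if $J=H$, so $D=1+o(1)$. It has $\sigma(J)=\nu(j-1)$, and $\iota(J)=\eu^{O(j)}$ because the $K_4$ is unique. These subgraphs contribute at most $n^{-1}\sum_{j\ge4}\eu^{O(j)}n^{-\nu(j-1)/2}=o(1/n)$ to $\Phi$.
\end{proof}

The expected number of copies in $\bG_1$ is $n^{1+(1-u)/\mu+o(1)}$. By Markov's inequality, whp there is a set $U_0$ of $\lceil(1-\delta)n\rceil$ vertices, each lying in at most $d=n^{(1-u)/\mu+o(1)}$ root pairs of copies in $\bG_1$. We fix $\bG_1$ with this property and with the property in Lemma~\ref{lm:roots}.

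\subsection{Connecting tiles}

Put $z:=\lfloor(1-3\delta)n/L\rfloor$ and, for $i\in[z]$,
\[
x_i:=1-\delta-(i-1)L/n,\qquad N_i:=(gx_in)^Lp^{e_0}.
\]
Let $\zeta:=c_0\eta$, where $c_0=c_0(\eps,\delta)>0$ is small. Define $\mu'$ and $u_i$ by
\[
\zeta p=n^{-(\mu'-1)/\mu'},\qquad N_i=n^{1+(1-u_i)/\mu'} .
\]
Then $\mu'=\mu+O(1/\log n)$, so $\nu'\sim\nu$ and $\rho'\sim\rho$. Also $u_i=u+o(1)$, so $\nu'+\eta\le u_i\le1-\eta$.

\paragraph{Construction of the backbone $F$.}
Starting from one edge, we build a strip of triangular \emph{cells} and keep track of a number $t$, initially $0$. Each step is of one of two types.
\begin{itemize}
\item If $t<\nu'$ and the previous cell, if any, is ordinary, add a \emph{special} cell. It is a single face, and its side edge is the next \emph{special edge}, say the $i$th. Increase $t$ by $u_i-\nu'$.
\item Otherwise add an \emph{ordinary} cell. Let $j\ge0$ be least with $t+\rho'j-\nu'\ge0$, and replace $t$ by this value. Triangulate the cell as the cube of a path, with $j$ internal vertices.
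\end{itemize}
The side edge of a cell that follows a special cell goes on the same side as that special edge. In all other steps we switch sides. We stop after $z$ special cells.

The special edges form a matching $R$, and no two special cells share an edge. Every vertex lies in at most four consecutive cells, so $F$ has maximum degree at most $20$. Moreover,
\begin{equation}\label{eq:backbone}
0\le t\le1-\eta\ \text{ throughout},\qquad v(F)=O(\eta n),
\end{equation}
with an absolute implied constant. To see this, note that always $t<\max\{\rho',\max_iu_i\}$.
\begin{itemize}
\item In (I) and (R$\pm$), $\rho'\le1-\eta$. The number of vertices per special cell is bounded in terms of $\mu_0$, and $L$ is large.
\item In (A), $2\nu'-u_i\to3\eta$. So the two types alternate, $t<\rho'$ after each ordinary cell, and $j=O(\eta/\rho)=O(\eta L)$.
\item In (B), $u_i\ge2\nu'$. So $j=0$ and $t<\max_iu_i$ always, and there are $O(\eta/\nu)=O(\eta L)$ cells per special cell.
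\end{itemize}

Identify $R$ with $[z]$. For $J\subseteq F$ define
\[
\sigma^*(J):=\mu'r(J)-(\mu'-1)e(J)-\sum_{i\in J\cap R}u_i ,
\]
so that
\begin{equation}\label{eq:star}
n^{\sigma^*(J)/\mu'}=n^{r(J)}(\zeta p)^{e(J\setminus R)}\prod_{i\in J\cap R}\frac{N_i}{n^2}.
\end{equation}
Each cell decreases $\sigma^*$ by the amount by which it increases $t$. Hence $\sigma^*(F)\in[0,1]$.

\begin{claim}\label{cl:slack}
Let $I\subseteq F\setminus R$, and let $J$ consist of $I$ and all special edges with both ends in $V(I)$. Let $R'\subseteq J\cap R$ be minimal such that $c(I\cup R')=c(J)$. Let $h$ be the number of special edges with exactly one end in $V(I)$. Then
\[
\sigma^*(J)\ge\sum_{i\in R'}(1-u_i)+\frac\eta7\left(c(J)+|R'|+h\right).
\]
\end{claim}

\begin{proof}
We sum over the blocks of $J$. A special edge $i$ that is a bridge belongs to $R'$ and contributes $1-u_i$. Any other bridge contributes $1$.

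Let $B$ be a $2$-connected block, and take a minimal run of consecutive cells that covers $V(B)$. By $2$-connectivity, $B$ contains both ends of every edge shared by two cells of the run. So it has at least three vertices in each of these cells. Apply~\eqref{eq:planar} cell by cell, and subtract $1$ for each shared edge. This shows that $\sigma^*(F[V(B)])$ is at least $1$ minus the increase of $t$ along the run, hence at least $\eta$.

If $i\in R'\cap B$, then its ends lie in different components of $I$. So another side of its cell is missing from $B$, and these missing edges are distinct for distinct $i$. Each missing edge adds $\mu'-1\ge1-u_i+\eta$. Thus
\[
\sigma^*(B)\ge\eta+\sum_{i\in R'\cap B}(1-u_i+\eta).
\]

Let $y$ be the number of blocks that are not special bridges, and let $y'$ be the number of non-bridges in $R'$. We have shown that $\sigma^*(J)\ge\sum_{i\in R'}(1-u_i)+\eta(y+y')$. Deleting the special bridges leaves $c(J)+|R'|-y'$ components, each with an edge, so $y+y'\ge c(J)+|R'|$. A special edge counted by $h$ touches either a bridge in $I$ or a $2$-connected block. In the latter case its cell is one of the three cells before or the three cells after the run. So $h\le6y$, and the claim follows.
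\end{proof}

\paragraph{Checking the requirement of Theorem~\ref{th:spiro}.}
Define a random injection $\Psi:V(F)\to U_0$ as follows. For $i=1,\dots,z$, consider the copies in $\bG_1$ on the unused vertices of $U_0$. By Lemma~\ref{lm:roots} they have at least $N_i$ root pairs. Map the $i$th special edge to one of these pairs, chosen uniformly, and mark the vertices of one copy with this root pair as used. After that, map the other vertices of $F$ one by one to uniformly random unused vertices of $U_0$. By~\eqref{eq:backbone}, each has at least $\delta n$ options.

Let $\mathcal F$ be the hypergraph on $E(K_n)$ whose edges are the possible sets $\Psi(F\setminus R)$, repeated in proportion to their probabilities. Fix a subset $A$ of one of its edges. The probability that $|A\cap\Psi(F\setminus R)|\ge j$ is at most
\[
\sum_I\sum_\psi\mathbb P\left(\Psi|_{V(I)}=\psi\right),
\]
where $I\subseteq F\setminus R$ has $j$ edges and $\psi$ is an embedding of $I$ into $A$. Define $J,R',h$ as in Claim~\ref{cl:slack}, and put $c:=c(J)$. We use three estimates.
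\begin{itemize}
\item Since $j\le e(J)\le2j$, there are at most $\binom nc\eu^{O(j)}$ choices of $I$ with a given $c$.
\item A non-zero term requires $\psi$ to map every edge of $R'$ to a root pair inside $U_0$. Exploring $I\cup R'$ from one vertex in each component, we get at most $(2|A|)^c\,20^j\,d^{|R'|}$ such maps $\psi$.
\item Given the earlier steps, the $i$th special edge takes a prescribed value with probability at most $1/N_i$. One of its ends does so with probability at most $d/N_i=n^{-1+o(1)}$, and any other vertex with probability at most $1/(\delta n)$. By~\eqref{eq:star},
\[
\mathbb P\left(\Psi|_{V(I)}=\psi\right)\le\delta^{-2j}\,n^{o(h)}\,(\zeta p)^j\,n^{-c-\sigma^*(J)/\mu'} .
\]
\end{itemize}
Claim~\ref{cl:slack} gives $d^{|R'|}n^{o(h)}n^{-\sigma^*(J)/\mu'}\le n^{-\eta c/20}$. Summing over $c$, we obtain
\[
\mathbb P\left(|A\cap\Psi(F\setminus R)|\ge j\right)\le(C_\delta\,\zeta p)^j\exp\left(2|A|n^{-\eta/20}\right),
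\]
where $C_\delta$ depends only on $\delta$.

So Theorem~\ref{th:spiro} applies with $\kappa=\eu^4C_\delta\zeta p$ and $\ell_i=\lceil e(F\setminus R)\,n^{-(i-1)\eta/20}\rceil$. This sequence reaches $1$ after $O(1/\eta)$ steps. Take $K=K_0/\eps$. If $c_0$ is small, the random set in the theorem has at most $\frac12\eps p\binom n2$ elements. Therefore $\bG_2$ contains an edge of $\mathcal F$ with probability at least $1-\eps-o(1)$. In that event, $\bG_1\cup\bG_2$ contains a triangulation $W$ consisting of $F$ with a tile on each special edge.

\paragraph{Completing the proof.}
We have $v(W)=v(F)+z(L-2)$ and $e(W)=e(F\setminus R)+ze_0$. Since $\sigma^*(F)\in[0,1]$, \eqref{eq:star} gives
\[
n^{v(W)}p^{e(W)}\,\zeta^{e(F\setminus R)}\prod_{i=1}^z(gx_i)^L=n^{O(1)} .
\]
Let $X:=e(W)-qv(W)$, so that $n^{v(W)}p^{e(W)}=n^{-X/q}\lambda^{e(W)/q}$. Taking logarithms, we first get $X=O(n/\log n)$. Then, using $\int_0^1\log x\,dx=-1$,
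\[
\frac{X\log n}{qn}=\chi+O\left(\delta\log\tfrac1\delta\right)+O\left(\eta\log\tfrac1\zeta\right)+o(1).
\]
By the choice of $\delta$ and $\eta$, we conclude that $X\ge\chi n/\log n$.

There are $n'\in[2\delta n,4\delta n]$ vertices outside $W$. Put
\[
k':=e(W)+3n'-m=\alpha n'+X+3 .
\]
Since $k,s\gg n/\log n$, we have $k'\le n'$ and $k',\,k-k'\gg n/\log n$. Also $k'/n'\ge\alpha+\chi/(4\delta\log n)$, so Theorem~\ref{th:VZ} gives
\[
p_c(\cT_{n',k'})=O\left(\delta^{-1/2}\eu^{-\chi/(36\delta)}\,n^{-1/q}\right).
\]
For small $\delta$, this is less than $\eps p/\lceil\log_2(1/\eps)\rceil$. So, with probability at least $1-\eps$, the graph $\bG_3$ contains an $(n',k')$-triangulation $W'$ on the vertices outside $W$.

The boundaries of $W$ and $W'$ have lengths $k-k'$ and $k'$, so each contains $n/\log n$ disjoint edges. As $(n/\log n)^2p^3\to\infty$, whp $\bG_4$ contains the edges $xx',yx',yy'$ for some such edges $xy$ of $W$ and $x'y'$ of $W'$. These three edges join $W$ and $W'$ into an $(n,k)$-triangulation. \qed

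\section{The number of balanced triangulations}\label{sc:balanced}

It remains to show that $|\cB_{n,k}|=n!\,(\gamma+o(1))^n$, since then $|\cB_{n,k}|^{-1/m}=(1+o(1))(\eu/(\gamma n))^{1/q}$. The upper bound follows from Lemma~\ref{lm:count}, because $m/(n-1)\le q$.

For the lower bound, let $f:=m-n+1$ and $\mu':=m/f=\mu+O(1/n)$. By Lemma~\ref{lm:hall}, a triangulation with $f$ faces and a $\mu'$-weighting with unit supplies is a balanced $(n,k)$-triangulation.

The members of $\cH$ are also $\mu'$-tiles. Build the backbone $F$ with this $\mu'$ and with all $u_i$ equal to their output, and put any member of $\cH$ on each special edge. By~\eqref{eq:step} and the last statement of Lemma~\ref{lm:hall}, the result is a $\mu'$-tile whose output is the final value of $t$. Take the largest $z$ for which at least $3/\rho'$ of the $f$ faces are still missing. The number $f'$ of missing faces is $O(\log n)$, and $1-t\equiv\mu'f'\pmod1$ because $\mu'f$ is an integer. A cap from Lemma~\ref{lm:tiles} therefore completes a balanced $(n,k)$-triangulation.

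There are at least $n!\,g_1^{Lz}$ ways to choose the tiles and the labels, and $Lz=(1-O(\eta))n$. One graph arises at most once for each embedding of $F$ and the cap into it, hence at most
\[
\binom{3n}{e(F)}\cdot n\,20^{v(F)}\cdot n^{O(\log n)}=\eu^{O(\eta\log(1/\eta))n}
\]
times. Letting $\eta\to0$ and $g_1\to\gamma$ completes the proof of Theorem~\ref{th:main}. \qed

\section{The union bound over all triangulations}\label{sc:union}

We prove the first statement of Theorem~\ref{th:union}. The second follows from it, from Theorem~\ref{th:main} and from~\eqref{eq:brown}. Let $p=(1+c)p_1=\Theta(n^{-1/q})$. The positive constants $c_i$ and $C_1$ below depend only on $C$.

\paragraph{Patterns.}
If $k\ge n/C$, then $np^2=\Omega(1)$. In this case a \emph{pattern} is a vertex of degree $2$. One can be attached to any non-root boundary edge.

If $k\le Cn/\log n$, then $np^3=\Omega(1)$. In this case, draw the octahedron and insert a vertex of degree $3$ into an inner face other than the central one. A \emph{pattern} is a triangle that, together with its interior, is a copy of this triangulation. One can be inserted into any face. Triangles of a plane graph do not cross, so distinct patterns have disjoint interiors.

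In both cases there are at least $c_1n$ places for insertion. Let $j=\lceil c_2n\rceil$, and let $Z_0$ count the rooted triangulations with fewer than $j$ patterns. Insert $j$ patterns into one of them, at distinct places. The result has at most $2j$ patterns, so it arises in at most $4^j$ ways. By~\eqref{eq:brown}, $Z(n+j,k+j)\le C_1^jZ(n,k)$ in the first case and $Z(n+4j,k)\le C_1^jZ(n,k)$ in the second. Hence
\[
Z_0\binom{\lceil c_1n\rceil}j\le(4C_1)^jZ(n,k),
\]
and $Z_0\le2^{-j}Z(n,k)$ if $c_2$ is small.

\paragraph{Moving vertices.}
Let $T$ be a labelled rooted triangulation with at least $j$ patterns. We select $j$ \emph{movable} vertices and $j$ vertex-disjoint \emph{sites} that avoid them. In the first case, these are vertices of degree $2$ and boundary edges. In the second case, they are the degree-$3$ vertices and the central faces of $j$ patterns.

Condition on $T\subseteq G(n,p)$. A movable vertex is adjacent to all vertices of a site with probability $\Omega(1/n)$, independently for different pairs. Match vertices to such sites greedily. Each of the first $j/2$ vertices finds an unused site with probability bounded away from $0$. By Chernoff's bound, with probability at least $1-\eu^{-c_3n}$ we get a matching of size at least $c_3n$. Moving any subset of the matched vertices to their sites gives an $(n,k)$-triangulation, and different subsets give different graphs.

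Let $Y$ be the number of labelled rooted $(n,k)$-triangulations in $G(n,p)$, so that $\mathbb EY=(1+c)^m$. Then
\[
\mathbb P(Y>0)\le\mathbb P(Y\ge2^{c_3n})+\sum_T\mathbb P\left(T\subseteq G(n,p),\ Y<2^{c_3n}\right)
\le\left(2^{-c_3n}+2^{-j}+\eu^{-c_3n}\right)(1+c)^m .
\]
This tends to $0$ if $c$ is small. \qed

\section{Further questions}\label{sc:further}

The asymptotics of $p_c(\cT_{n,k})$ remain open for resonant $k$, including $k=3$, $k=\lfloor n/2\rfloor$ and $k=n$. For such $k$, certain bounded configurations occur only $\Theta(1)$ times per vertex or per face, and Section~\ref{sc:union} shows that they can change the constant. We do not know whether $n^{1/3}p_c(\cT_{n,3})$ converges.

We also have no closed formula for $\gamma$ when $0<\alpha_0<1$. Is there one? Do the two one-sided values of $\gamma$ differ at every rational $\alpha_0\in(0,1)$?

\appendix
\section{Proof of Claim~\ref{cl:drawings}}\label{app}

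If $\partial T$ is a triangle, then $\pi(T)\le3$, and the graph is a triangle or is $3$-connected. The claim then follows from Whitney's theorem that a $3$-connected planar graph has a unique embedding in the sphere.

Otherwise, in every drawing, the chords of $\partial T$ are exactly the edges whose ends separate the graph. They split the graph into parts that are triangles or $3$-connected. Up to the choice of the root and the orientation, a drawing amounts to choosing, in each part, an outer face that contains all chords of that part and leaves only triangles inside.

This choice is forced if the part is a triangle, has a non-triangular face, or contains two chords. The remaining parts are maximal planar graphs with at least four vertices and exactly one chord. Each of them allows two choices, namely the two faces on the chord. The boundary vertex opposite to the chord is flippable, and every flippable vertex arises in this way. So there are exactly $2^{\pi(T)}$ choices in total. \qed

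\end{document}
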